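\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cauchy}{\mathfrak{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\hx}{{\hat x}}
\newcommand{\hy}{{\hat y}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}

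\title{Ferrand--Obata theorems for spatially compact spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider globally hyperbolic spacetimes of dimension at least three with compact Cauchy hypersurfaces. If the metric is real-analytic, then either the spacetime is conformal to an open subset of the Einstein universe, or its conformal group preserves a conformal metric with a locally bounded measurable factor. If the metric is only smooth, then either the conformal group acts properly on the space of spacelike Cauchy hypersurfaces, or the causal complement of some point is conformal to Minkowski space.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Ferrand and Obata \cite{Fer,Oba}, the conformal group of a closed Riemannian manifold is compact, and preserves a metric in the conformal class, unless the manifold is conformal to a round sphere. A closed Riemannian manifold has two Lorentzian analogues. The first is a closed Lorentzian manifold. In that setting there are infinitely many exceptional topologies \cite{Fr05}, and the Lorentzian Lichnerowicz conjecture only predicts that the exceptions are conformally flat (see \cite{DG,MP,FM23,DFMPZ}). The second, which is the one used in cosmology, is a \emph{spatially compact} spacetime: a globally hyperbolic spacetime with compact Cauchy hypersurfaces.

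Much less is known in the second setting. Monclair described the isometry groups in dimension two \cite{Mon15}, and proposed in \cite{Mon23} to reach higher dimensions through the action on the space $\Cauchy(M,g)$ of spacelike Cauchy hypersurfaces. Garc\'ia-Heveling and Zeghib \cite{GZ1,GZ2} studied isometries and conformal maps in all dimensions, assuming that there are no observer horizons. This assumption forces the isometry group to act properly, and it excludes de Sitter space. In this paper we treat the full conformal group $\Conf(M,g)$ and make no assumption on horizons.

The model is the Einstein universe $\E=(\R\times\bS^{n-1},-dt^2+g_{\bS^{n-1}})$. The \emph{distortion} of $f\in\Conf(M,g)$ is the positive function $\lambda_f$ defined by $f^*g=\lambda_f^2g$.

\begin{theorem}\label{main_analytic}
Let $(M,g)$ be a real-analytic spatially compact spacetime of dimension $n\geq3$ that is not conformally diffeomorphic to an open subset of $\E$. For every compact set $K\subset M$ there is $C>0$ such that
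\[C^{-1}\leq\lambda_f(x)\leq C\qquad\text{for all } f\in\Conf(M,g) \text{ and } x\in K\cap f^{-1}(K).\]
Consequently, $\Conf(M,g)$ preserves a metric $e^{2u}g$, where $u:M\to\R$ is a locally bounded Borel function.
\end{theorem}

The exceptions are thus determined globally, as in the Riemannian theorem and in contrast with closed Lorentzian manifolds. In particular their Cauchy hypersurfaces are spheres. Unlike in the Riemannian case, the invariant metric does not come from a proper action. For instance, the isometry group of $\mathrm{dS}^2\times F$ acts non-properly for every closed Riemannian manifold $F$.

Near a fixed point we obtain an analytic invariant metric. For vector fields on closed analytic Lorentzian manifolds that are not conformally flat, the corresponding statement is the main theorem of \cite{DFMPZ}.

\begin{cor}\label{main_local}
Let $(M,g)$ be as in Theorem \ref{main_analytic}. A conformal transformation or conformal flow of $M$ that fixes a point is isometric near this point for an analytic metric in the conformal class.
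\end{cor}

Guided by Zeghib's work on closed manifolds \cite{Zeg}, Monclair \cite{Mon23} suggested that non-proper isometric actions should produce lightlike hypersurfaces at infinity of $\Cauchy(M,g)$. We find such hypersurfaces for conformal actions, as limits of graphs in the sense of Lemma \ref{lem-graphs}.

\begin{theorem}\label{main_lightlike}
Let $(M,g)$ be as in Theorem \ref{main_analytic}, let $S\in\Cauchy(M,g)$, and let $f_k\to\infty$ in $\Conf(M,g)$. A subsequence of $f_k^{-1}(S)$ converges to a closed set $H\subset M$ which is either empty or an analytic, lightlike, totally umbilic hypersurface. If $\Conf(M,g)$ does not act properly on $M$, then $H\neq\emptyset$ for some choice of $S$ and $(f_k)$.
\end{theorem}

Theorem \ref{main_analytic} is false for smooth metrics (Section \ref{sec-example}). What survives is the other half of the Ferrand--Obata theorem, properness, provided that $M$ is replaced by $\Cauchy(M,g)$. We give this space the topology of uniform convergence of graphs. It is coarser than both the manifold topology and the topology of Monclair's $L^2$ distance, so properness for it implies properness for the other two. See \cite{LP} for a related metric.

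\begin{theorem}\label{main_smooth}
Let $(M,g)$ be a smooth spatially compact spacetime of dimension $n\geq3$. If $\Conf(M,g)$ does not act properly on $\Cauchy(M,g)$, then there is a point $x_0\in M$ such that $M\setminus\big(J^+(x_0)\cup J^-(x_0)\big)$ is conformally diffeomorphic to Minkowski space, and the Cauchy hypersurfaces of $M$ are homeomorphic to $\bS^{n-1}$.
\end{theorem}

The example of Section \ref{sec-example} shows that $J^+(x_0)$ need not be conformally flat. Some compactness assumption is also necessary in Theorem \ref{main_analytic}, because of Alekseevsky's self-similar metrics \cite{Ale}.

\medskip

In one respect Theorem \ref{main_analytic} is weaker than its Riemannian counterpart: we do not prove that $u$ can be chosen smooth, or even continuous. Averaging gives a smooth $u$ when the action on $M$ is proper, so the issue only arises in the presence of the hypersurfaces of Theorem \ref{main_lightlike}.

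\begin{question}
Can the function $u$ in Theorem \ref{main_analytic} always be chosen smooth?
\end{question}

The proof of Theorem \ref{main_analytic} starts by showing that all conformal maps are linear in a compact family of charts. In the curved case, this is a uniform version of the linearization theorem of Frances and Melnick for analytic vector fields \cite{FM13}. We use their method of comparing reparametrized curves with the flat model \cite{FM10,FM13}, together with the principle, familiar from complex geometry \cite{HM,Bel}, that curvature vanishes along rational curves. In the flat case we use causality instead, through a lifting argument in the style of Rossi Salvemini \cite{Ros} (see also \cite{Sma}). Theorem \ref{main_smooth} relies on Frances's results on degenerating conformal maps \cite{Fr12}.

\subsection*{Outline}
Section \ref{sec-prelim} collects the material we need from Lorentzian and conformal geometry. Uniform linearization is established in Section \ref{sec-linear}. We deduce Theorem \ref{main_analytic}, Corollary \ref{main_local} and Theorem \ref{main_lightlike} in Section \ref{sec-distortion}. Section \ref{sec-cauchy} contains the proof of Theorem \ref{main_smooth} and the smooth example.

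\section{The conformal geometry of spacetimes}\label{sec-prelim}

\subsection{Cauchy hypersurfaces as graphs}
Spacetimes are connected, time oriented, of signature $(-,+,\dots,+)$ and dimension $n\geq3$. Norms and lengths on $M$ refer to an auxiliary Riemannian metric. We write $x\leq y$ for $y\in J^+(x)$ and $x\ll y$ for $y\in I^+(x)$. Recall that a globally hyperbolic spacetime is strongly causal, that its relation $\leq$ is closed, and that $J^-(x)\cap J^+(A)$ is compact when $A$ is a point or a Cauchy hypersurface.

Let $M$ be spatially compact and $\Sigma\in\Cauchy(M,g)$. By \cite[Theorem 1.2]{BS} we can write
\[M=\Sigma\times\R,\qquad g=-\beta\,dt^2+g_t,\qquad \Sigma=\{t=0\},\]
where all level sets of $t$ are spacelike Cauchy hypersurfaces. Every $S\in\Cauchy(M,g)$ is then the graph of a smooth function $\psi:\Sigma\to\R$ with $\beta\,|d\psi|^2_{g_\psi}<1$.

\begin{lemma}\label{lem-graphs}
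Every sequence $(\psi_k)$ of such functions has a subsequence that converges uniformly to a continuous function $\psi:\Sigma\to[-\infty,+\infty]$. Along it, $\psi_k$ and $d\psi_k$ are uniformly bounded on compact subsets of $\{|\psi|<\infty\}$.
\end{lemma}

\begin{proof}
For each $T$, the truncations $\max(-T,\min(T,\psi_k))$ are uniformly Lipschitz. Apply the Arzel\`a--Ascoli theorem and a diagonal argument.
\end{proof}

The \emph{limit} of the corresponding hypersurfaces is the graph of $\psi$ over $\{|\psi|<\infty\}$. It is closed in $M$.

\subsection{The Einstein universe}
On Minkowski space $\R^{1,n-1}$ we use coordinates $z=(z_+,z_0,z_-)\in\R\times\R^{n-2}\times\R$ with $\ps zz=2z_+z_-+|z_0|^2$. We denote by $e_\pm$ the two null basis vectors, by $|z|$ the Euclidean norm, and by $T_z$ the translation by $z$. Let $\CO$ be the group of linear similarities. Up to multiplication on both sides by elements of a maximal compact subgroup, every $L\in\CO$ is \emph{diagonal}, by which we mean that
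\begin{equation}\label{eq-diag}
L(z_+,z_0,z_-)=(a_+z_+,a_0z_0,a_-z_-),\quad a_+\geq a_0\geq a_->0,\quad a_+a_-=a_0^2.
\end{equation}

Let $\Ein$ be the projectivized null cone of $\R^{2,n}$. Its universal cover is $\E$, and it contains $\R^{1,n-1}$ as the complement of the light cone of a point $\infty$. The stabilizer $P\subset\mathrm{PO}(2,n)$ of $0$ consists of the maps $L\phi_b$, where $L\in\CO$, $b\in\R^{1,n-1}$ and
\[\phi_b(z)=\frac{z+\ps zz b}{1+2\ps zb+\ps zz\ps bb}.\]
One has $\phi_b\phi_{b'}=\phi_{b+b'}$ and $\phi_bL=L\phi_{L^*b}$, where $L^*$ is the Lorentzian adjoint. The stabilizer of $\infty$ in $P$ is $\CO$, and $b\mapsto\phi_b(\infty)$ is a diffeomorphism onto the complement $\Ein_0$ of the light cone of $0$. Fix a lift $o\in\E$ of $0$. The points of $\E$ that are not causally related to $o$ project into $\Ein_0$.

A direct computation gives
\begin{equation}\label{eq-line}
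\phi_b(sv)=\frac{s}{1+cs}\,v
\end{equation}
in the following two cases.
\begin{itemize}
\item[(N)] The vector $v$ is null and $c=2\ps vb$. Then $d_{sv}\phi_b$ maps $v$ to $(1+cs)^{-2}v$, and maps each $w\in v^\perp$ into $(1+cs)^{-1}w+\R v$.
\item[(C)] The vector $v$ is not null, $b\in\R v$ and $c=\ps vb$. Then $d_{sv}\phi_b=(1+cs)^{-2}\Id$.
\end{itemize}

\subsection{The Cartan bundle and its charts}
We refer to \cite{CS,Kob} for the following facts. The conformal class of $g$ determines a principal $P$-bundle $\pi:\hat M\to M$ with a Cartan connection $\omega$. Both are analytic if $g$ is. The group $\Conf(M,g)$ lifts to a group of automorphisms of $(\hat M,\omega)$ acting freely and properly on $\hat M$. Each $\hx\in\pi^{-1}(x)$ defines a conformal frame $\iota_\hx:\R^{1,n-1}\to T_xM$, and $\iota_{\hx p}=\iota_\hx\circ d_0p$.

Let $\kappa(\hx)$ be the pullback by $\iota_\hx$ of the Weyl $(3,1)$-tensor if $n\geq4$, and of the Cotton $(3,0)$-tensor if $n=3$. Then $\kappa$ is invariant under $\Conf(M,g)$ and satisfies $\kappa(\hx p)=(d_0p)^*\kappa(\hx)$. It vanishes identically if and only if $M$ is conformally flat.

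For $v\in\R^{1,n-1}$, let $s\mapsto\exp(\hx,sv)$ be the curve starting at $\hx$ along which $\omega$ equals the generator of $s\mapsto T_{sv}$. Put $E_\hx(v)=\pi(\exp(\hx,v))$. Then $d_0E_\hx=\iota_\hx$, and $s\mapsto E_\hx(sv)$ is a null curve when $v$ is null. For $\hx$ in a compact set, the maps $E_\hx$ are embeddings of a fixed ball $\{|z|\leq\delta\}$, with uniform bounds on their derivatives and on those of their inverses.

\begin{lemma}\label{lem-lines}
Let $f\in\Conf(M,g)$ and $f(\hx)=\hy p$. Suppose that $p(sv)=m(s)v'$ on an interval containing $0$, on which $|sv|\leq\delta$ and $|m(s)v'|\leq\delta$. Then on this interval
\[f(E_\hx(sv))=E_\hy(m(s)v'),\qquad \kappa(\exp(\hx,sv))=(d_{sv}p)^*\kappa(\exp(\hy,m(s)v')).\]
\end{lemma}

\begin{proof}
Write $pT_{sv}=T_{m(s)v'}p_s$, so that $p_s\in P$ and $d_0p_s=d_{sv}p$. The $\omega$-velocity of the curve $\exp(\hy,m(s)v')p_s$ is the Maurer--Cartan velocity of $T_{m(s)v'}p_s$, which is the generator of $T_{sv}$. The curve $f(\exp(\hx,sv))$ has the same $\omega$-velocity and the same initial point. Hence the two curves coincide.
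\end{proof}

\section{Uniform linearization}\label{sec-linear}

\begin{defi}
A Lorentzian manifold $(M,g)$ is \emph{uniformly linearizable} if for every compact $K\subset M$ there is a compact $\hat K\subset\hat M$ with the following property. For all $f\in\Conf(M,g)$ and $x\in K\cap f^{-1}(K)$, there are $\hx,\hy\in\hat K$ above $x$ and $f(x)$, and a diagonal $L\in\CO$, such that $f(\hx)=\hy L$.
\end{defi}

In this situation Lemma \ref{lem-lines} gives
\begin{equation}\label{eq-linear}
f(E_\hx(z))=E_\hy(Lz)\qquad\text{whenever } |z|\leq\delta \text{ and } |Lz|\leq\delta,
\end{equation}
where $\delta$ only depends on $K$. We now show that the spacetimes of Theorem \ref{main_analytic} are uniformly linearizable.

\subsection{The curved case}
Analyticity enters through the following lemma.

\begin{lemma}\label{lem-liouville}
Let $q\not\equiv0$ and $\tilde q$ be holomorphic on the disc $\{|s|<\delta\}$. Suppose that, near $0$,
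\begin{equation}\label{eq-q}
q(s)=(1+cs)^{-N}\,\tilde q\Big(\frac{as}{1+cs}\Big),
\end{equation}
where $a>0$, $c\in\R$ and $N$ is a positive integer. Then $|c|\leq(1+a)/\delta$.
\end{lemma}

\begin{proof}
Suppose that $|c|\delta>1+a$, and put $m(s)=as/(1+cs)$. If $|s|\geq\delta$, then $|m(s)|\leq a/(|c|-1/\delta)<\delta$. So the discs $\{|s|<\delta\}$ and $\{|m(s)|<\delta\}$ cover the Riemann sphere, and their intersection is an annulus containing $0$. The right side of \eqref{eq-q} is holomorphic on the second disc and vanishes at $s=\infty$. Thus $q$ extends to a holomorphic function on the sphere with a zero. It vanishes identically, a contradiction.
\end{proof}

\begin{lemma}\label{lem-estimate}
Let $(M,g)$ be connected, analytic and not conformally flat, and let $\cO\subset\hat M$ be open and relatively compact. There is $C>0$ such that, whenever $f(\hx)=\hy L\phi_b$ with $f\in\Conf(M,g)$ and $\hx,\hy\in\cO$, we have
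\[|\ps vb|\leq C(|v|+|Lv|)\]
for every $v$ that is null or satisfies $b\in\R v$.
\end{lemma}

\begin{proof}
The map $(\hx,v)\mapsto\kappa(\exp(\hx,v))$ is analytic near $\overline\cO\times\{0\}$. Hence there is $\delta>0$ such that $s\mapsto\kappa(\exp(\hx,sv))$ extends holomorphically to $\{|s|<\delta\}$ for all $\hx\in\cO$ and $|v|=1$.

Put $p=L\phi_b$. For fixed $f$ and $p$, the conditions $\hx\in\cO$ and $f(\hx)p^{-1}\in\cO$ are open. Since $\{\kappa\neq0\}$ is dense, we may assume that $\kappa(\hx)\neq0$. Normalize $|v|=1$ and write $Lv=av'$ with $a=|Lv|$. By \eqref{eq-line}, $p(sv)=\frac{as}{1+cs}v'$.

In case (C), choose a linear form $\eta$ with $\eta(\kappa(\hx))\neq0$, and put
\[q(s)=\eta\big(\kappa(\exp(\hx,sv))\big),\qquad \tilde q(s)=\eta\big(L^*\kappa(\exp(\hy,sv'))\big).\]
Lemma \ref{lem-lines} gives \eqref{eq-q}, with $N=4$ if $n\geq4$ and $N=6$ if $n=3$. The estimate follows from Lemma \ref{lem-liouville}.

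In case (N), for $w\in v^\perp$ put $\kappa[v,w]=\ps{\kappa(v,w)v}{w}$ if $n\geq4$, and $\kappa[v,w]=\kappa(v,w,v)$ if $n=3$, the Cotton tensor being skew in its first two arguments. This only depends on $w$ modulo $v$. The algebraic Weyl or Cotton tensors for which all these numbers vanish, for all null $v$, form an $\mathrm{O}(1,n-1)$-invariant subspace. The subspace is proper: it does not contain
\[(dz_+\wedge dz_0^1)^2-(dz_+\wedge dz_0^2)^2\quad(n\geq4),\qquad (dz_+\wedge dz_0)\otimes dz_+\quad(n=3).\]
By irreducibility it is zero. As the sphere of null directions is connected, it follows by analyticity that for a dense set of null vectors $v$ there is $w\in v^\perp$ with $\kappa(\hx)[v,w]\neq0$. For such a pair put
\[q(s)=\kappa(\exp(\hx,sv))[v,w],\qquad \tilde q(s)=\big(L^*\kappa(\exp(\hy,sv'))\big)[v,w].\]
The similarity $d_{sv}\phi_b$ has ratio $(1+cs)^{-1}$. So Lemma \ref{lem-lines} and (N) give \eqref{eq-q}, with $N=4$ if $n\geq4$ and $N=5$ if $n=3$. Lemma \ref{lem-liouville} gives the estimate for these $v$, and continuity gives it for all null $v$.
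\end{proof}

\begin{prop}\label{prop-curved}
A connected analytic Lorentzian manifold of dimension $n\geq3$ that is not conformally flat is uniformly linearizable.
\end{prop}

\begin{proof}
Call a frame or a vector bounded if it lies in a compact set depending only on $K$. Given $f$ and $x$, we can choose bounded frames $\hx,\hy$ such that $f(\hx)=\hy L\phi_b$ with $L$ diagonal. Replacing them by $\hx\phi_{-b'}$ and $\hy\phi_{b'}$ leaves $L$ unchanged and replaces $b$ by $b-b'-L^*b'$.

First take $b'\in\R e_+\oplus\R e_-$ with $\ps{e_\pm}{b'}=\ps{e_\pm}{b}/(1+a_\pm)$. This vector is bounded, by Lemma \ref{lem-estimate} applied to $v=e_\pm$. The new frames are bounded and the new $b$ is orthogonal to $e_\pm$, so that $Lb=L^*b=a_0b$. Lemma \ref{lem-estimate}, applied to a larger $\cO$ and to $v=b$, now shows that $b'=b/(1+a_0)$ is bounded. A second replacement makes $b=0$.
\end{proof}

\subsection{The conformally flat case}
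Suppose that $M$ is conformally flat and spatially compact. Its universal cover $\tilde M=\tilde\Sigma\times\R$ is globally hyperbolic. It admits conformal local diffeomorphisms $D:\tilde M\to\E$, called developing maps. We time orient $\E$ so that the developing map under consideration preserves the time orientation.

\begin{lemma}\label{lem-embed}
If $\tilde\Sigma$ is compact, then $D$ is injective, and distinct points of a level set of $t$ have images that are not causally related.
\end{lemma}

\begin{proof}
Let $S$ be a level set. The composition of $D|_S$ with the projection $\E\to\bS^{n-1}$ is a local diffeomorphism, hence a diffeomorphism. So $D(S)$ is a spacelike graph over $\bS^{n-1}$, which gives the second claim. Each maximal integral curve of $D^*\partial_t$ meets $S$ once and is mapped injectively into a vertical line of $\E$. This gives the first claim.
\end{proof}

\begin{lemma}\label{lem-lift}
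Let $x,y,z\in\tilde M$ satisfy $x\leq z$, $y\leq z$ and $D(x)\ll D(y)$. Then $x\ll y$. The time reversed statement also holds.
\end{lemma}

\begin{proof}
The causal curves from $D(x)$ to $D(z)$ are the graphs of the $1$-Lipschitz paths in $\bS^{n-1}$ with a given domain and given endpoints. They form a compact space $\mathcal L$ for the uniform topology.

This space is connected. Indeed, a non-empty open and closed subset contains a path of least length, which we can reparametrize continuously to constant speed. This path cannot be shortened by small perturbations, so it is a minimizing geodesic of the sphere. The minimizing geodesics with given endpoints form a connected set, because $n\geq3$.

Consider the curves of $\mathcal L$ that lift to a curve from $x$ to $z$. They form a non-empty set, which is open because $D$ is a local diffeomorphism. It is closed because all the lifts lie in the compact set $J^+(x)\cap J^-(z)$ and are therefore uniformly Lipschitz. So every curve of $\mathcal L$ lifts.

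Apply this to a timelike curve from $D(x)$ to $D(y)$, followed by the image of a causal curve from $y$ to $z$. By uniqueness of lifts ending at $z$, the lift passes through $y$.
\end{proof}

\begin{lemma}\label{lem-edge}
Suppose that $\tilde\Sigma$ is not compact, and let $x_i^-\ll x\ll x_i^+$ in $\tilde M$ for $i=1,2$. There is $e\in\tilde M$ such that, for every developing map $D$ and for $i=1,2$,
\[D(e)\notin I^+(D(x_i^-))\cup I^-(D(x_i^+)).\]
\end{lemma}

\begin{proof}
Put $A^+=I^+(x_1^-)\cup I^+(x_2^-)$ and $A^-=I^-(x_1^+)\cup I^-(x_2^+)$. The open set $A=A^+\cap A^-$ is non-empty and relatively compact. Its projection to $\tilde\Sigma$ therefore has a boundary point. Let $e\in\overline A$ lie above such a point, so that the vertical line through $e$ misses $A$. If $e$ were in $A^+$, the points just below $e$ on this line would be in $A$. Hence $e\notin A^+$, and similarly $e\notin A^-$.

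Since $e\in\overline A$, we have $e\leq x_j^+$ for some $j$. Also $x_i^-\leq x_j^+$ for both $i$. By Lemma \ref{lem-lift}, $D(x_i^-)\ll D(e)$ would imply $e\in A^+$. The other half is symmetric.
\end{proof}

\begin{prop}\label{prop-flat}
A conformally flat spatially compact spacetime that is not conformally diffeomorphic to an open subset of $\E$ is uniformly linearizable.
\end{prop}

\begin{proof}
Given $K$, $f$ and $x$, choose frames $\hx,\hy$ above $x$ and $f(x)$ in a compact set depending only on $K$, and write $f(\hx)=\hy p$. It suffices to find a compact set $\mathcal C\subset\Ein_0$, depending only on $K$, and a point $q\in\mathcal C$ with $p(q)\in\mathcal C$. Indeed, we then have $q=\phi_{b_1}(\infty)$ and $p(q)=\phi_{b_2}(\infty)$ with $b_1,b_2$ bounded, and $\phi_{b_2}^{-1}p\phi_{b_1}\in\CO$.

Lift $f$, $\hx$ and $\hy$ compatibly to $\tilde M$. By flatness the charts $E_\hx$ are conformal. Let $D_\hx$ be the developing map that sends $x$ to $o$ and whose projection $\bar D_\hx:\tilde M\to\Ein$ inverts $E_\hx$. Define $D_\hy$ in the same way. Then $\bar D_\hy\circ f=p\circ\bar D_\hx$. We will take $q=\bar D_\hx(e)$ for a suitable $e\in\tilde M$, so that $p(q)=\bar D_\hy(f(e))$.

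Suppose first that $\tilde\Sigma$ is not compact. Fix a timelike vector $v$ with $|v|<\delta$, and let $o^-\ll o\ll o^+$ be the endpoints of the lift through $o$ of the segment $[-v,v]$. The complement of $I^+(o^-)\cup I^-(o^+)$ in $\E$ is compact and contains no point causally related to $o$. Let $\mathcal C\subset\Ein_0$ be its projection. Apply Lemma \ref{lem-edge} with
\[\{x_1^-,x_1^+\}=\{E_\hx(\pm v)\},\qquad \{x_2^-,x_2^+\}=\{f^{-1}(E_\hy(\pm v))\}.\]
Its conclusion for $D_\hx$ and $i=1$ gives $q\in\mathcal C$. Its conclusion for $D_\hy\circ f$ and $i=2$ gives $p(q)\in\mathcal C$.

Suppose now that $\tilde\Sigma$ is compact. The deck group $\Gamma$ is finite, and it is non-trivial by Lemma \ref{lem-embed} and our hypothesis. By the same lemma, the points $\bar D_\hx(\gamma x)$ with $\gamma\in\Gamma\setminus\{1\}$ lie in $\Ein_0$. As $\hx$ varies in a compact set, they stay in a compact set $\mathcal C\subset\Ein_0$. Take $e=\gamma x$ with $\gamma\neq1$. Since $f$ normalizes $\Gamma$, both $q$ and $p(q)$ lie in $\mathcal C$.
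\end{proof}

\section{The conformal distortion}\label{sec-distortion}

Throughout this section, $M$ is spatially compact and uniformly linearizable. By Propositions \ref{prop-curved} and \ref{prop-flat}, this covers the spacetimes of Theorem \ref{main_analytic}. Note that in \eqref{eq-linear}, the eigenvalue $a_0$ of $L$ is comparable to $\lambda_f(x)$, with constants depending only on $K$.

\subsection{Two consequences of linearization}

\begin{lemma}\label{lem-harnack}
For every compact $K$ there is $C>0$ such that
\[|d_x\log\lambda_f(v)|\leq C(|v|+|d_xf(v)|)\]
for all $f\in\Conf(M,g)$, $x\in K\cap f^{-1}(K)$ and $v\in T_xM$.
\end{lemma}

\begin{proof}
Let $J_\hx$ be the density of the volume of $g$ in the chart $E_\hx$. By \eqref{eq-linear},
\[\lambda_f(E_\hx(z))^n\,J_\hx(z)=|\det L|\,J_\hy(Lz).\]
Take the logarithmic derivative at $z=0$.
\end{proof}

\begin{lemma}\label{lem-nocontraction}
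There are no sequences $f_k\in\Conf(M,g)$ and $x_k\to x$ such that $f_k(x_k)\to y$ and $d_{x_k}f_k\to0$.
\end{lemma}

\begin{proof}
Fix $(f_k)$ and $y$, and let $V$ be the set of all limits $x$ of such sequences $(x_k)$. If $x\in V$, then \eqref{eq-linear} shows that $f_k\to y$ in the $C^1$ topology on a ball around $x$. The radius of this ball is bounded below when $x$ stays in a compact set. So $V$ is open and closed. If it were non-empty, $f_k$ would converge to $y$ uniformly on the compact set $\Sigma$. This is impossible, since $f_k(\Sigma)$ is a graph over $\Sigma$.
\end{proof}

\subsection{Bounded distortion}
If the distortion tends to zero at one point, we will see that it does so along a compact submanifold of codimension two. The images of this submanifold shrink to a point while their tangent spaces become parallel, which a compact submanifold cannot do.

\begin{prop}\label{prop-bounded}
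There are no sequences $f_k\in\Conf(M,g)$ and $x_k\to x$ such that $y_k=f_k(x_k)\to y$ and $\lambda_{f_k}(x_k)\to0$.
\end{prop}

\begin{proof}
Suppose that there are, and write $\lambda_k=\lambda_{f_k}$. Put $\Sigma_k=\{t=t(y_k)\}$ and $S_k=f_k^{-1}(\Sigma_k)$. Write $S_k$ as the image of $\Psi_k(q)=(q,\psi_k(q))$, $q\in\Sigma$. By Lemma \ref{lem-graphs} we may assume that $\psi_k\to\psi$. Let $\Omega$ be the component of $\{|\psi|<\infty\}$ that contains the projection of $x$.

\smallskip
\emph{Step 1. On compact subsets of $\Omega$, we have $\lambda_k\circ\Psi_k\to0$ and $f_k\circ\Psi_k\to y$ uniformly.}

The hypersurfaces $\Sigma_k$ lie in a compact set and are uniformly spacelike. So for $v$ tangent to $S_k$ at a point of a fixed compact set,
\begin{equation}\label{eq-tangent}
|df_k(v)|^2\leq C\,g(df_k(v),df_k(v))=C\lambda_k^2\,g(v,v)\leq C'\lambda_k^2|v|^2.
\end{equation}
Lemma \ref{lem-harnack} then gives $|d\log\lambda_k(v)|\leq C''(1+\lambda_k)|v|$, that is,
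\[\Big|d\log\frac{\lambda_k}{1+\lambda_k}(v)\Big|\leq C''|v|.\]
The points of $S_k$ above a compact subset of $\Omega$ can be joined to $x_k$ by paths in $S_k$ of bounded length that stay in a compact set. Hence $\lambda_k\to0$ uniformly on these paths. By \eqref{eq-tangent}, the lengths of their images tend to $0$.

\smallskip
\emph{Step 2. Let $\nu_k(q)$ be the covector $d(t\circ f_k^{-1})$ at $f_k(\Psi_k(q))$, divided by its norm. Along a subsequence, $\nu_k$ converges uniformly on compact subsets of $\Omega$ to a constant null covector $\nu\in T_y^*M$.}

Fix $q\in\Omega$. Linearize $f_k$ at $\Psi_k(q)$, with frames $\hx_k,\hy_k$ and a diagonal map $L_k$ as in \eqref{eq-diag}. By Step 1, $a_0\to0$. By Lemma \ref{lem-nocontraction}, $a_+$ is bounded away from $0$. Hence $a_-/a_0=a_0/a_+\to0$.

Put $\tau_k=t\circ E_{\hx_k}$. Since $e_-$ is null and $dt$ is timelike, $|\partial\tau_k/\partial z_-|$ is bounded below on a ball $\{|z|\leq\delta'\}$, with $\delta'<\delta$ independent of $k$. Choose a compact connected neighbourhood $V\subset\Omega$ of $q$ such that $\zeta_k=E_{\hx_k}^{-1}\circ\Psi_k$ maps $V$ into this ball for large $k$. Wherever $|L_k\zeta_k|\leq\delta$, we have $E_{\hy_k}(L_k\zeta_k)=f_k\circ\Psi_k$, so $|L_k\zeta_k|=o(1)$ by Step 1. Since $V$ is connected and $\zeta_k(q)=0$, it follows that $L_k\zeta_k\to0$ uniformly on $V$.

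Near $L_k\zeta_k(V)$, the function $t\circ f_k^{-1}$ reads $\tau_k\circ L_k^{-1}$ in the chart $E_{\hy_k}$. Its differential is
\[a_-^{-1}\Big(\frac{\partial\tau_k}{\partial z_-}\,dz_-+o(1)\Big).\]
Thus the diameter of $\nu_k(V)$ tends to $0$, and the accumulation points of $\nu_k(q)$ are null. Since $\Omega$ is connected, Step 2 follows.

\smallskip
\emph{Step 3. Conclusion.}

The set $\Omega'=\{q\in\Omega:|\psi(q)-t(x)|\leq1\}$ is compact. For large $k$, the set
\[N_k=\{q\in\Omega':\psi_k(q)=t(x_k)\}\]
is compact, non-empty and contained in the interior of $\Omega'$. So $N_k'=f_k(\Psi_k(N_k))$ is a non-empty compact open subset of
\[\{t=t(y_k)\}\cap\{t\circ f_k^{-1}=t(x_k)\},\]
and $N_k'\to\{y\}$ by Step 1. The covectors $d_yt$ and $\nu$ are independent, as one is timelike and the other is null. Since $n\geq3$, there is a smooth function $\theta$ near $y$ such that $d_y\theta$, $d_yt$ and $\nu$ are independent. At a maximum of $\theta$ on $N_k'$, the covectors $d\theta$, $dt$ and $\nu_k$ are dependent. For large $k$ this contradicts Step 2.
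\end{proof}

\begin{proof}[Proof of Theorem \ref{main_analytic}]
Proposition \ref{prop-bounded} gives the lower bound on $\lambda_f$. Applied to $f^{-1}$, it gives the upper bound.

Exhaust $M$ by relatively compact open sets $V_1\subset V_2\subset\cdots$. Let $j(x)$ be the least $j$ such that the orbit of $x$ meets $V_j$, and put
\[u(x)=\sup\{\log\lambda_f(x): f\in\Conf(M,g),\ f(x)\in V_{j(x)}\}.\]
This function is bounded on each $V_j$. It is Borel, because the sets $\{j\leq i\}$ are open and $u$ is lower semicontinuous on each level set of $j$. The identity $\lambda_{f\circ h}=(\lambda_f\circ h)\lambda_h$ gives $u=u\circ h+\log\lambda_h$ for all $h\in\Conf(M,g)$. This means that $e^{2u}g$ is invariant.
\end{proof}

\subsection{Fixed points}

\begin{proof}[Proof of Corollary \ref{main_local}]
Let $(f^s)$, with $s\in\mathbb Z$ or $s\in\R$, be the group in question, and let $x$ be the fixed point. The group acts by affine maps on $\pi^{-1}(x)/\CO\cong P/\CO\cong\R^n$.

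If this action had no fixed point, there would be an affine function $\eta$ with $\eta\circ f^s=\eta+s$ for all $s$. But by uniform linearizability, there is a compact subset of $\R^n$ that meets its image under every $f^s$. So there is a fixed point, that is, a frame $\hx$ with $f^s(\hx)=\hx L^s$ and $L^s\in\CO$.

Theorem \ref{main_analytic} shows that $\det L^s$ is bounded, so $|\det L^s|=1$. The maps $f^s$ are linear in the analytic chart $E_\hx$ and preserve its Lebesgue measure. Near $x$, they therefore preserve the metric in the conformal class that has this volume.
\end{proof}

\subsection{Lightlike limits}
A lightlike hypersurface $H$ is \emph{totally umbilic} if the Hessian of a local defining function is proportional to $g$ on each tangent space of $H$.

\begin{proof}[Proof of Theorem \ref{main_lightlike}]
Choose the splitting so that $S=\{t=0\}$. Let $H$ be the limit of a subsequence of $S_k=f_k^{-1}(S)$. Let $x\in H$, and choose $x_k\in S_k$ tending to $x$. Linearize $f_k$ at $x_k$, and extract so that $\hx_k\to\hx$. By Theorem \ref{main_analytic}, $a_0$ is bounded above and away from zero. Since the action on $\hat M$ is proper and $f_k\to\infty$, we get $a_+\to\infty$ and $a_-\to0$.

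The null vector $e_+$ is transverse to $S$. So in the chart $E_{\hy_k}$, the hypersurface $S$ contains a graph $z_+=h_k(z_0,z_-)$ over a fixed ball, with uniform bounds on $h_k$ and its derivatives. By \eqref{eq-linear}, in the chart $E_{\hx_k}$ the hypersurface $S_k$ contains the graph
\[z_+=a_+^{-1}h_k(a_0z_0,a_-z_-)\]
over a fixed ball. These discs converge smoothly to a disc in $E_\hx(\{z_+=0\})$. The limit disc is analytic and has a lightlike tangent space at $x$. In particular it is transverse to $\partial_t$ near $x$. Since the $S_k$ are graphs over $S$, the disc coincides with $H$ near $x$.

Put $\tau_k=t\circ f_k$. On $\ker d\tau_k=TS_k$, the Hessians of $\tau_k$ for $g$ and for $f_k^*g$ differ by a multiple of $g$. The second one is $f_k^*\Hess t$, which is bounded on $T_{x_k}S_k$ by \eqref{eq-tangent}. Moreover $|d_{x_k}\tau_k|\to\infty$, because $a_+\to\infty$. Dividing by $|d_{x_k}\tau_k|$ and passing to the limit, we find that $H$ is umbilic at $x$.

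Finally, suppose that the action is not proper. Then there are $f_k\to\infty$ and $x_k\to x$ with $f_k(x_k)\to y$. Choose $S$ through $y$ and linearize $f_k$ at $x_k$. Again $a_+\to\infty$. For large $k$, the null curve $E_{\hy_k}(se_+)$, $|s|\leq\delta$, meets $S$. Its preimage $E_{\hx_k}(se_+/a_+)$ shrinks to $x$, so $x\in H$.
\end{proof}

\section{The action on \texorpdfstring{$\Cauchy(M,g)$}{C(M,g)}}\label{sec-cauchy}

From now on $g$ is only assumed to be smooth.

\subsection{The tractor connection}
We use the linear form of the Cartan connection \cite{BEG}. The metric $g$ identifies the tractor bundle with $\cT=\R\oplus TM\oplus\R$. It carries the quadratic form $2\sigma\rho+g(\mu,\mu)$ and the compatible connection
\begin{equation}\label{eq-tractor}
\nabla_v(\sigma,\mu,\rho)=\big(d\sigma(v)-g(\mu,v),\ \nabla_v\mu+\rho v+\sigma\mathsf P(v)^\sharp,\ d\rho(v)-\mathsf P(v,\mu)\big),
\end{equation}
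where $\mathsf P$ is the Schouten tensor. Put $X=(0,0,1)$. A conformal map $f$ induces isometries $A_f(x):\cT_x\to\cT_{f(x)}$ that preserve $\nabla$ and satisfy $A_fX=\lambda_f^{-1}X$.

Let $\bI=(\sigma,\mu,\rho)$ be a non-zero parallel null section. By \eqref{eq-tractor}, at a zero of $\sigma$,
\begin{equation}\label{eq-zero}
\text{either } d\sigma \text{ is null and non-zero,}\quad\text{or}\quad d\sigma=0 \text{ and } \Hess\sigma=-\rho g\neq0.
\end{equation}

For a path $\gamma$, let $\Pi_s$ be the parallel transport from $\gamma(0)$ to $\gamma(s)$. The \emph{development} of $\gamma$ is the path $[\Pi_s^{-1}X]$ in the projective space of $\cT_{\gamma(0)}$. The development of $f\circ\gamma$ is its image under $A_f(\gamma(0))$.

\begin{lemma}\label{lem-short}
If paths $\gamma_k$ start in a compact set and the lengths of their developments tend to $0$, then so do their lengths.
\end{lemma}

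\begin{proof}
There is $\varepsilon>0$ such that $\Pi_s^{\pm1}$ is uniformly bounded along all initial arcs of length at most $\varepsilon$. Since $\nabla_vX=(0,v,0)$, the speeds of the path and of its development are comparable on these arcs. For large $k$, the length $\varepsilon$ is therefore never reached, and the comparison holds on the whole path.
\end{proof}

\subsection{Basins of attraction}
Frances proved that if conformal immersions of a connected Lorentzian manifold of dimension at least three converge locally uniformly to a constant, then the convergence is smooth and the source is conformally flat \cite[Th\'eor\`emes 1.2 and 1.3]{Fr12}. For transformations of a globally hyperbolic spacetime we can say more.

\begin{prop}\label{prop-basin}
Let $f_k$ be time orientation preserving conformal transformations of a globally hyperbolic spacetime, converging uniformly to a point $y$ near a point $z_0$. After passing to a suitable subsequence, let $U$ be the component containing $z_0$ of the open set of points near which $f_k\to y$ uniformly. Then:
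\begin{enumerate}
\item $U$ is causally convex;
\item there is a parallel null section $\bI=(\sigma,\mu,\rho)$ over $U$ with $\sigma>0$;
\item a piecewise smooth compact path that starts in $U$ stays in $U$, provided that the parallel transport of $\bI$ along it has positive first component;
\item $(U,\sigma^{-2}g)$ is isometric to Minkowski space.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A causal curve with endpoints in $U$ lies in an open set $I^+(z)\cap I^-(z')$ with $z,z'\in U$. By strong causality, $f_k\to y$ uniformly on this set.

(2) Trivialize $\cT$ near $y$. Put $A_k=A_{f_k}$ and $r_k=\|A_k(z_0)\|$, and choose the subsequence so that $A_k(z_0)/r_k$ converges. By Frances's theorem, the images under $f_k$ of any compact path in $U$ have lengths tending to $0$. Parallel transport along them thus tends to the identity. Hence $A_k/r_k$ converges on $U$ to a non-zero parallel section $B$ of $\mathrm{Hom}(\cT,\cT_y)$.

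We have $BX=\sigma X_y$ for a function $\sigma\geq0$. By \eqref{eq-tractor}, $X$ and its first two derivatives span $\cT$. So $B=\ps{\bI}{\cdot}X_y$, where $\bI$ is parallel and has first component $\sigma$. Since $A_kA_k^*=\Id$, the map $BB^*$ is scalar. It has rank at most one, so it vanishes, which means that $\bI$ is null. By \eqref{eq-zero}, the non-negative function $\sigma$ has no zero.

(3) Let $\gamma$ be such a path and $\xi(s)=\Pi_s^{-1}X$. Then $A_k\xi/r_k$ converges, together with its derivative, to $\ps{\bI}{\xi}X_y$, and $\ps{\bI}{\xi}>0$. So the length of the development of $f_k\circ\gamma$ tends to $0$. By Lemma \ref{lem-short}, $f_k\to y$ on $\gamma$. The estimate is uniform over the paths formed by an initial arc of $\gamma$ followed by a short segment. Thus $f_k\to y$ uniformly near $\gamma$.

(4) In the splitting of $\cT$ given by $g'=\sigma^{-2}g$, we have $\bI=(1,0,0)$, and $X$ is replaced by $X'=X/\sigma$. So the Schouten tensor of $g'$ vanishes. As $U$ is conformally flat, $g'$ is flat.

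Let $\gamma:[0,1)\to U$ be a geodesic of $g'$. By \eqref{eq-tractor}, $\xi(s)=\Pi_s^{-1}X'$ is a polynomial of degree at most two, and $\ps{\bI}{\xi}=1$. As in (3), the length of $f_k\circ\gamma$ tends to $0$. Applying $f_k^{-1}$ for one large $k$, we see that $\gamma$ has finite length and an endpoint $z\in M$. Therefore $\bI$ and $X/\sigma=\Pi_s\xi$ are bounded along $\gamma$, so $\sigma$ is bounded away from $0$. Applying (3) to a short segment from $\gamma(s)$ to $z$ gives $z\in U$. Hence $g'$ is complete, and the universal cover of $U$ is Minkowski space.

Any two points of Minkowski space have a common past. So if $U$ were not simply connected, it would contain two timelike curves with the same endpoints that are not homotopic in $U$. For large $k$, their images under $f_k$ lie in a convex normal neighbourhood of $y$, where they are homotopic through causal curves with fixed endpoints. The preimage of this homotopy lies in $U$ by (1), a contradiction.
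\end{proof}

\subsection{Properness}

\begin{proof}[Proof of Theorem \ref{main_smooth}]
By hypothesis there are $f_k\to\infty$ in $\Conf(M,g)$ and $S_k\to S$ in $\Cauchy(M,g)$ such that $f_k(S_k)\to S'\in\Cauchy(M,g)$. After extracting and composing with a fixed element, we may assume that the $f_k$ preserve the time orientation. Choose two splittings, with time functions $t$ and $t'$, such that $S=\{t=0\}$ and $S'=\{t'=0\}$.

We will use the following observation and its time reverse.
\begin{itemize}
\item[$(*)$] If $z_k\to z\in I^+(S)$ and $f_k(z_k)\to y\in S'$, then $f_k\to y$ locally uniformly on $I^-(z)\cap I^+(S)$.
\end{itemize}
Indeed, if $w_k$ converges in this set, then for large $k$ there is $s_k\in f_k(S_k)$ with $s_k\leq f_k(w_k)\leq f_k(z_k)$. Every accumulation point of $(s_k)$ lies in $S'\cap J^-(y)=\{y\}$. Strong causality then gives $f_k(w_k)\to y$.

\smallskip
\emph{Step 1. Up to inverting the $f_k$, a subsequence contracts an open set to a point $y\in S'$.}

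Let $\varepsilon_k=\max_{S_k}(|t|+|t'\circ f_k|)$, which tends to $0$. The functions $t$ and $t'\circ f_k$ are both at least $-\varepsilon_k$ on $J^+(S_k)$, and both at most $\varepsilon_k$ on $J^-(S_k)$. So they take values in $[-\varepsilon_k,\varepsilon_k]$ on the non-empty smooth hypersurface $\{t+t'\circ f_k=0\}$, which is therefore compact. Let $x_k$ be a maximum of $t$ on it. We may assume that $x_k\to x\in S$ and $f_k(x_k)\to y\in S'$.

At $x_k$, the covectors $f_k^*dt'$ and $dt$ are proportional. Hence $\lambda_k^{-1}d_{x_k}f_k$ and its inverse are bounded, where $\lambda_k=\lambda_{f_k}(x_k)$. Replacing $f_k$ by $f_k^{-1}$ if necessary, we may assume that $\lambda_k\leq1$.

Choose convergent frames above $x_k$ and $f_k(x_k)$, and write $f_k(\hx_k)=\hy_kL_k\phi_{b_k}$. The sequence $(L_k)$ is bounded. Since the action on $\hat M$ is proper, a subsequence satisfies $L_k\to0$ or $b_k\to\infty$. Null vectors span $\R^{1,n-1}$, so after a further extraction there is a null vector $v$ with $c_k=2\ps v{b_k}\geq0$ and $L_kv/(1+c_k)\to0$. For a small fixed $s>0$, Lemma \ref{lem-lines} gives
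\[f_k(E_{\hx_k}(sv))=E_{\hy_k}\Big(\frac{s}{1+c_ks}L_kv\Big)\longrightarrow y.\]
The points $E_{\hx_k}(sv)$ converge to a point joined to $x$ by a non-constant null curve. This point lies in $I^+(S)$ or $I^-(S)$, and $(*)$ completes the step.

Let $U$, $\bI$ and $\sigma$ be given by Proposition \ref{prop-basin}.

\smallskip
\emph{Step 2. If $z\in U\cap I^\pm(S)$, then $J^\mp(z)\cap J^\pm(S)\subset U$.}

Take the upper signs. Since $U$ is open and causally convex, it suffices to show that every $q\in I^-(z)\cap S$ lies in $U$. By $(*)$, $U$ contains the part $\{t>0\}$ of a neighbourhood of $q$. Parallel transport along $\partial_t$ extends $\bI$ smoothly to the part $\{t\geq0\}$, where $\sigma\geq0$.

Suppose that $\sigma(q)=0$. Then $d_q\sigma$ is a multiple of $dt$, so the second alternative of \eqref{eq-zero} holds. This is impossible, because both timelike and spacelike vectors point into $\{t>0\}$. Hence $\sigma(q)>0$, and $q\in U$ by (3).

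It follows that $S\cap U$ is a Cauchy hypersurface of $U$, since an inextensible causal curve of $U$ cannot remain in a compact subset of $U$. By (4), $S\cap U$ is diffeomorphic to $\R^{n-1}$. In particular $S\not\subset U$.

\smallskip
\emph{Step 3. The set $S\setminus U$ has an isolated point.}

Work near a boundary point of $S\cap U$ in $S$, in coordinates in which $S$ is a hyperplane. Choose an open Euclidean ball $\Delta\subset S\cap U$, with centre $z_1$, whose boundary contains a point $x_0\notin U$. Let $\tilde\bI$ be the section obtained by transporting $\bI$ along the straight segments issued from $z_1$, and let $\tilde\sigma$ be its first component. Then $\tilde\bI=\bI$ near $\Delta$. Hence $\nabla\tilde\bI=0$ at $x_0$, and $\tilde\sigma(x_0)=0$ by (3). So $d_{x_0}\tilde\sigma$ is null or zero.

Suppose that it is not zero. Then its restriction to $T_{x_0}S$ is not zero. Since $\tilde\sigma>0$ on $\Delta$, the derivative of $\tilde\sigma$ at $x_0$ in the direction $x_0-z_1$ is negative. Therefore, for $z$ near $x_0$ with $\tilde\sigma(z)>0$, the function $\tilde\sigma$ is positive on the whole segment $[z_1,z]$, and $z\in U$ by (3). A non-zero null covector does not vanish on timelike vectors, so we can find such a $z$ in $I^+(x_0)$ or in $I^-(x_0)$. Step 2 then gives $x_0\in U$, a contradiction.

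Thus $\tilde\bI(x_0)=(0,0,\rho_0)$ with $\rho_0\neq0$. By \eqref{eq-tractor}, the transport of this vector along a path of length $O(\varepsilon)$ from $x_0$ to $x_0+w$ has first component
\[-\tfrac12\rho_0\,g_{x_0}(w,w)+O(\varepsilon^3).\]
Following the segment towards $z_1$, we see that $\rho_0<0$. Now follow this segment for a small distance $\varepsilon$, and then any great circle arc of the sphere of radius $\varepsilon$ around $x_0$ in $S$. This sphere is connected, since $n\geq3$. The first component stays positive along the arc, so the whole sphere lies in $U$ by (3). Hence $x_0$ is isolated in $S\setminus U$.

\smallskip
\emph{Step 4. Conclusion.}

A small closed punctured ball around $x_0$ in $S$ is a closed, non-compact subset of $S\cap U\cong\R^{n-1}$ with compact boundary. As $\R^{n-1}$ has one end, its complement is relatively compact in $S\cap U$. So $(S\cap U)\cup\{x_0\}$ is compact and open in $S$, and therefore equal to $S$. In particular $S$ is homeomorphic to $\bS^{n-1}$.

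By Step 2, $U$ does not meet $J^+(x_0)\cup J^-(x_0)$. Conversely, let $z\in I^+(S)\setminus J^+(x_0)$. Then $C=J^-(z)\cap S$ is a compact subset of $S\cap U$. As long as a causal curve from $C$ to $z$ stays in $U$, it stays in the domain of dependence of $C$ in the Minkowski space $U$. This domain is relatively compact in $U$, so the curve never leaves $U$, and $z\in U$. The case $z\in I^-(S)$ is symmetric. Hence $U=M\setminus\big(J^+(x_0)\cup J^-(x_0)\big)$, and (4) completes the proof.
\end{proof}

\subsection{A smooth example}\label{sec-example}

\begin{prop}
For every $n\geq3$ there is a smooth spatially compact spacetime of dimension $n$, not conformally flat, with a conformal flow $(f^s)$ that preserves a spacelike Cauchy hypersurface and fixes a point where $\lambda_{f^s}=e^s$.
\end{prop}

\begin{proof}
Let $r\in[0,\pi]$ be the distance to a pole of $\bS^{n-1}$. The dilations of Minkowski space extend to the conformal flow $(f^s)$ of $\E$ generated by
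\[Z=\sin t\cos r\,\partial_t+\cos t\sin r\,\partial_r.\]
This flow multiplies $\tan\frac{t\pm r}2$ by $e^s$. It preserves $M=\{|t|<\pi\}$ and $\{t=0\}$, and it has distortion $e^s$ at the fixed point $t=r=0$.

On the invariant open set $W=\{\max(r,\pi-r)<t<\pi\}$, define coordinates $\alpha\in\R$ and $\theta<0$ by
\[e^{\alpha+\theta}=\tan\frac{t-r}2,\qquad e^{\alpha-\theta}=-\tan\frac{t+r}2.\]
Then $W=\R\times N$ with $N=(-\infty,0)\times\bS^{n-2}$. We have $Z=\partial_\alpha$ and
\[\frac{g}{g(Z,Z)}=d\alpha^2+g_N,\qquad g_N=-d\theta^2+\cosh^2\theta\,g_{\bS^{n-2}}.\]
Since $t\to\pi$ as $\alpha\to\pm\infty$, the set $\R\times C$ is closed in $M$ for every compact $C\subset N$.

Replace $g_N$ by a nearby Lorentzian metric $g_N'\geq g_N$ that agrees with $g_N$ outside a compact set and does not have constant curvature. This defines a smooth conformal structure on $M$ that is invariant under $(f^s)$. It is not conformally flat, because $d\alpha^2+g_N'$ is conformally flat only when $g_N'$ has constant curvature. Its causal cones are contained in those of $\E$, so $\{t=0\}$ is still a spacelike Cauchy hypersurface.
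\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} D. Alekseevsky, \emph{Self-similar Lorentzian manifolds}, Ann. Global Anal. Geom. 3 (1985), 59--84.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure bundle for conformal, projective and related structures}, Rocky Mountain J. Math. 24 (1994), 1191--1217.

\bibitem{Bel} F. Belgun, \emph{Null-geodesics in complex conformal manifolds and the LeBrun correspondence}, J. Reine Angew. Math. 536 (2001), 43--63.

\bibitem{BS} A. N. Bernal and M. S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. 77 (2006), 183--197.

\bibitem{CS} A. \v{C}ap and J. Slov\'ak, \emph{Parabolic geometries I}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{DG} G. D'Ambra and M. Gromov, \emph{Lectures on transformation groups: geometry and dynamics}, Surveys in Differential Geometry 1 (1991), 19--111.

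\bibitem{DFMPZ} S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing and A. Zeghib, \emph{A local Lorentzian Ferrand--Obata theorem for conformal vector fields}, arXiv:2511.03713.

\bibitem{Fr05} C. Frances, \emph{Sur les vari\'et\'es lorentziennes dont le groupe conforme est essentiel}, Math. Ann. 332 (2005), 103--119.

\bibitem{Fr12} C. Frances, \emph{D\'eg\'enerescence locale des transformations conformes pseudo-riemanniennes}, Ann. Inst. Fourier 62 (2012), 1627--1669; arXiv:1008.2436.

\bibitem{FM10} C. Frances and K. Melnick, \emph{Conformal actions of nilpotent groups on pseudo-Riemannian manifolds}, Duke Math. J. 153 (2010), 511--550.

\bibitem{FM13} C. Frances and K. Melnick, \emph{Formes normales pour les champs conformes pseudo-riemanniens}, Bull. Soc. Math. France 141 (2013), 377--421.

\bibitem{FM23} C. Frances and K. Melnick, \emph{The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds}, J. Reine Angew. Math. 803 (2023).

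\bibitem{GZ1} L. Garc\'ia-Heveling and A. Zeghib, \emph{Isometries of spacetimes without observer horizons}, arXiv:2502.13904.

\bibitem{GZ2} L. Garc\'ia-Heveling and A. Zeghib, \emph{Conformal transformations of spacetimes without observer horizons}, arXiv:2505.11148.

\bibitem{HM} J.-M. Hwang and N. Mok, \emph{Uniruled projective manifolds with irreducible reductive $G$-structures}, J. Reine Angew. Math. 490 (1997), 55--64.

\bibitem{Kob} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{LP} C. Lange and J. W. Peteranderl, \emph{Hausdorff-type metric geometry of the space of Cauchy hypersurfaces}, arXiv:2604.11783.

\bibitem{Fer} J. Lelong-Ferrand, \emph{Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes}, Acad. Roy. Belg. Cl. Sci. M\'em. Coll. 39 (1971).

\bibitem{MP} K. Melnick and V. Pecastaing, \emph{The conformal group of a compact simply connected Lorentzian manifold}, J. Amer. Math. Soc. 35 (2022), 81--122.

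\bibitem{Mon15} D. Monclair, \emph{Isometries of Lorentz surfaces and convergence groups}, Math. Ann. 363 (2015); arXiv:1402.7179.

\bibitem{Mon23} D. Monclair, \emph{The Riemannian geometry of the space of compact spacelike Cauchy hypersurfaces}, arXiv preprint, October 2023.

\bibitem{Oba} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{Ros} C. Rossi Salvemini, \emph{Maximal extension of conformally flat globally hyperbolic space-times}, Geom. Dedicata 174 (2015), 235--260.

\bibitem{Sma} R. Sma\"i, \emph{Enveloping space of a globally hyperbolic conformally flat spacetime}, arXiv:2311.17802.

\bibitem{Zeg} A. Zeghib, \emph{Isometry groups and geodesic foliations of Lorentz manifolds, I and II}, Geom. Funct. Anal. 9 (1999), 775--822 and 823--854.

\end{thebibliography}

\end{document}
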